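# When is coarse cohomology computed at infinity? A necessary and sufficient condition

Claude

*Autonomous unpublished manuscript*

**Abstract.** Banerjee proved that if a metric space $X$ is uniformly contractible at infinity, then its coarse cohomology is its Alexander–Spanier cohomology at infinity, shifted by one degree. He deduced the same for the coarse cohomology of every complement $X-A$. We determine exactly which metric spaces satisfy these conclusions, for each coefficient group and each initial range of degrees. The condition is uniform acyclicity at infinity in Alexander–Spanier cohomology. It is also equivalent to a tautness theorem for arbitrary subspaces of $X$. Consequently, the coarse cohomology of every unbounded metric space is a direct limit of singular cohomology groups of open subsets of a Banach space.

## 1. Introduction

Throughout, $X$ is a metric space with base point $b$. It need not be proper, separable or locally connected. Balls $B(x,r)$ are open, $B(x,0)=\emptyset$, and $N_r(S)=\bigcup_{x\in S}B(x,r)$. Coefficients lie in an arbitrary abelian group $G$.

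We write $\tilde H^*$ for reduced Alexander–Spanier cohomology, $HX^*$ for Roe's coarse cohomology, and $HB^*$ for Banerjee's boundedly supported cohomology. For unbounded $X$,
$$HB^{q+1}(X)\cong\varinjlim_r\tilde H^q(X\setminus B(b,r))\qquad(q\ge0).$$

### Previous results

Roe [R] identified coarse cohomology with compactly supported cohomology for uniformly contractible proper spaces. The strongest comparison theorems I know for general metric spaces are due to Banerjee.

1. If $X$ is uniformly contractible at infinity, then $HX^*(X)\to HB^*(X)$ is an isomorphism [B1, Theorem 1.3]. Moreover, $HX^{q+1}(X-A)\cong\varinjlim_r\tilde H^q(X\setminus N_r(A))$ whenever no $N_r(A)$ equals $X$ [B1, Corollary 1.4]. Here $HX^*(X-A)$ is the coarse cohomology of the complement, defined by Banerjee and Okun [BO].
2. The map $HX^*(X)\to HB^*(X)$ is also an isomorphism, over a ring, if $X$ is both uniformly acyclic and locally acyclic at infinity in singular homology [B1, Theorem 3.1]. Local acyclicity cannot be dropped [B1, Remark 3.7].

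Versions "away from $A$" appear in [B1, Corollary 5.3] and [B2]. The latter also treats group actions, which we do not consider. For bounded geometry complexes, comparison arguments in a finite range of degrees are familiar from [KK]; see also [M]. These results give sufficient conditions.

### New results

**Definition.** Let $q\ge0$. The space $X$ satisfies $\mathrm{UA}_q$ if for every $r>0$ there are $s\ge r$ and a bounded set $K$ such that the restriction
$$\tilde H^q(B(x,s))\longrightarrow\tilde H^q(B(x,r))$$
is zero for all $x\notin K$.

Let $Y\subset X$, and let $h\colon Y\to[0,\infty)$ be any function whose sublevel sets are bounded. As in [BO], the set $N_h(Y)=\bigcup_{y\in Y}B(y,h(y))$ is called an *expanding neighbourhood* of $Y$. The function $h$ may vanish on a bounded set. Direct limits over $h$ are taken as $h$ decreases.

**Theorem A.** *For any metric space $X$, abelian group $G$ and integer $n\ge0$, the following are equivalent.*

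*(i) $X$ satisfies $\mathrm{UA}_q$ for $0\le q\le n$.*

*(ii) For every nonempty $A\subset X$ such that no $N_r(A)$ equals $X$, the comparison map*
$$HX^{q+1}(X-A)\longrightarrow\varinjlim_r\tilde H^q(X\setminus N_r(A))$$
*is bijective for $0\le q\le n$.*

*(iii) For every unbounded $Y\subset X$, the comparison map*
$$HX^{q+1}(Y)\longrightarrow\varinjlim_h\tilde H^q(N_h(Y))$$
*is bijective for $0\le q\le n$.*

*If these conditions hold, then for $q=n+1$ both maps are injective, and their images consist exactly of the locally trivial classes defined in §2. In particular, $HX^k(X)\to HB^k(X)$ is bijective for $k\le n+1$ and injective for $k=n+2$.*

The implication (i)⇒(ii) contains results 1 and 2, under a strictly weaker hypothesis (§7). The converse shows that the hypothesis cannot be weakened further while keeping the conclusions of result 1. The range of degrees is sharp.

Banerjee's isomorphism is the case $Y=X$ of (iii). Since (iii) imposes no acyclicity on $Y$, it gives a formula for all unbounded spaces.

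**Corollary B.** *Let $Y$ be any unbounded metric space, isometrically embedded in a normed space $E$, for example by the Kuratowski embedding into $\ell^\infty(Y)$. Then for all $q\ge0$,*
$$HX^{q+1}(Y;G)\cong\varinjlim_h\tilde H^q_{\rm sing}(N_h(Y);G),$$
*where the neighbourhoods are taken in $E$.*

In general, the single isomorphism $HX^*(X)\cong HB^*(X)$ does not imply (i); see Example 7.4. For cocompact polyhedra and suitable coefficients, it does.

**Theorem C.** *Let $X$ be an unbounded proper metric space that is homeomorphic to a locally finite simplicial complex and has cocompact isometry group. Let $\Lambda=G$ be a field, or let $\Lambda=\mathbb Z$ and $G=\mathbb Q/\mathbb Z$. For $n\ge0$ the following are equivalent.*

*(a) $\tilde H_q(X;\Lambda)=0$ for $0\le q\le n$.*

*(b) $X$ satisfies $\mathrm{UA}_q$ for $0\le q\le n$.*

*(c) $HX^k(X;G)\to HB^k(X;G)$ is bijective for $k\le n+1$ and injective for $k=n+2$.*

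*In particular, a closed connected Riemannian manifold $M$ with infinite fundamental group is aspherical if and only if $HX^*(\widetilde M;\mathbb Q/\mathbb Z)\to HB^*(\widetilde M;\mathbb Q/\mathbb Z)$ is an isomorphism.*

These results come from a spectral sequence (Theorem 3.3) that measures the failure of the comparison map, with no acyclicity hypothesis.

The use of a Čech double complex for this problem goes back to Roe [R]. We apply it to covers by balls whose radii tend to infinity arbitrarily slowly, which replaces the filling constructions of [B1] by an exact direct limit. The term "big family" is borrowed from Bunke and Engel [BE].

We use the paracompactness of metric spaces and three standard facts about Alexander–Spanier cohomology [S, Chapter 6]. It is homotopy invariant, it takes disjoint unions of open sets to products, and it agrees naturally with singular cohomology on locally contractible metric spaces.

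## 2. Cochains with supports in a big family

Let $C^k(X)$ be the group of all functions $X^{k+1}\to G$, with the usual coboundary. If $X\neq\emptyset$, this complex has cohomology $G$ in degree $0$ and zero in other degrees.

A $k$-cochain *vanishes on* $V$ if it vanishes on $V^{k+1}$. Put
$$S_r(\phi)=\{x:\phi\text{ does not vanish on }B(x,r)\},\qquad \|\phi\|=\bigcap_{r>0}S_r(\phi).$$
The set $\|\phi\|$ is closed. The *locally zero* cochains, those with $\|\phi\|=\emptyset$, form a subcomplex $C_0^*(X)$ with $C_0^0(X)=0$. Alexander–Spanier cohomology is the cohomology of $C^*/C_0^*$. The connecting homomorphism therefore gives natural isomorphisms
$$\tilde H^q(U)\cong H^{q+1}(C_0^*(U))\qquad(q\ge0).\tag{1}$$
For $U=\emptyset$ both sides are zero.

A *big family* is a collection $\mathcal B$ of subsets of $X$ that contains all bounded sets, does not contain $X$, and is closed under subsets, finite unions and the operations $N_r$. Define the complexes
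$$CX^*_{\mathcal B}=\{\phi:S_r(\phi)\in\mathcal B\text{ for all }r>0\}\ \subset\ CB^*_{\mathcal B}=\{\phi:\|\phi\|\in\mathcal B\},$$
with cohomology $HX^*_{\mathcal B}$ and $HB^*_{\mathcal B}$. Both cohomologies vanish in degree $0$, because $X\notin\mathcal B$.

If $X$ is unbounded and $\mathcal B$ is the family of bounded sets, these are the definitions of $HX^*(X)$ and $HB^*(X)$. If $X$ is bounded, the coarse and boundedly supported complexes both equal $C^*(X)$, and Theorem A is trivial. From now on $X$ is unbounded.

Fix a big family $\mathcal B$. Call $U\subset X$ *large* if $X\setminus U\in\mathcal B$. Large sets are nonempty and closed under finite intersections. Each contains an open large set, since $\overline S\subset N_1(S)$. Put
$$\tilde H^q_{\mathcal B}=\varinjlim_{U\text{ large}}\tilde H^q(U).$$

The following is [B1, Proposition 2.3] for a general family.

**Lemma 2.1.** *For $q\ge0$, restriction and (1) give an isomorphism $HB^{q+1}_{\mathcal B}\cong\tilde H^q_{\mathcal B}$.*

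*Proof.* Restricting $\phi$ to $X\setminus\|\phi\|$ defines a chain map $CB^*_{\mathcal B}\to\varinjlim_U C_0^*(U)$, where $U$ runs over the open large sets. Extension by zero shows that it is surjective. Its kernel is the directed union of the complexes $\ker(C^*(X)\to C^*(U))$. These are acyclic because each $U$ is nonempty. ∎

The inclusion $CX^*_{\mathcal B}\subset CB^*_{\mathcal B}$ thus induces the *comparison map*
$$c^q\colon HX^{q+1}_{\mathcal B}\longrightarrow\tilde H^q_{\mathcal B}.$$

**Definition.** A class in $\tilde H^q_{\mathcal B}$, represented by $u\in\tilde H^q(U)$, is *locally trivial* if for every $r>0$ the set
$$Z_r(u)=\{x: B(x,r)\not\subset U\ \text{ or }\ u|_{B(x,r)}\ne0\}$$
belongs to $\mathcal B$.

This does not depend on the representative. Indeed, for any large $U'$, the set $\{x:B(x,r)\not\subset U'\}=N_r(X\setminus U')$ belongs to $\mathcal B$. For the family of bounded sets, local triviality says that for each $r$ the class vanishes on all sufficiently distant $r$-balls.

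**Lemma 2.2.** *Every class in the image of $c^q$ is locally trivial.*

*Proof.* Let $\phi\in CX^{q+1}_{\mathcal B}$ be a cocycle, and let $u$ be its class on $U=X\setminus\|\phi\|$. If $\phi$ vanishes on $B(x,r)$, then $B(x,r)\subset U$, and $u|_{B(x,r)}=0$ by the naturality of (1). Hence $Z_r(u)\subset S_r(\phi)$. ∎

## 3. A spectral sequence

A *gauge* is a function $f\colon X\to[0,\infty)$, not necessarily continuous, such that $\{f<r\}\in\mathcal B$ for every $r$. For example, $d(\cdot,b)$ is a gauge. The minimum of two gauges is a gauge, so we can take direct limits as $f$ decreases. Put
$$W_f=\bigcup_{x\in X}B(x,f(x)).$$

**Lemma 3.1.**

*(a) For every gauge $f$ there is a $1$-Lipschitz gauge $f'\le f$.*

*(b) Each $W_f$ is large, and every large set contains some $W_f$.*

*(c) Let $f$ be a gauge and let $Z_1,Z_2,\ldots\in\mathcal B$. There is an integer-valued gauge $g\le f$ such that, for every $x$, either $g(x)=0$ or $x\notin Z_{g(x)}$.*

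*Proof.* (a) Put $f'(x)=\inf_y(f(y)+d(x,y))$. Then $f'\le f$, the function $f'$ is $1$-Lipschitz, and $\{f'<r\}\subset N_r(\{f<r\})$.

(b) We have $X\setminus W_f\subset\{f<1\}$. If $U$ is large, the distance to $(X\setminus U)\cup\{b\}$ is a gauge $f$ with $W_f\subset U$.

(c) Let $g(x)$ be the largest integer $m$ with $1\le m\le f(x)$ and $x\notin Z_m$. If there is none, put $g(x)=0$. Then $\{g<m\}\subset\{f<m\}\cup Z_m$ for every integer $m\ge1$. ∎

Let $\mathcal U=(U_i)_{i\in I}$ be a family of open subsets of $X$ with union $W$. Write $U_{i_0\dots i_p}=U_{i_0}\cap\dots\cap U_{i_p}$. Call a tuple of points *small* if all its entries lie in a single $U_i$.

Let $D^k(\mathcal U)$ be the group of $G$-valued functions on small $(k+1)$-tuples that vanish on some neighbourhood of each point of $W$. Faces of small tuples are small, so $D^*(\mathcal U)$ is a cochain complex.

**Lemma 3.2.** *For every $k$, the augmented Čech complex*
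$$0\to D^k(\mathcal U)\to\prod_{i_0}C_0^k(U_{i_0})\xrightarrow{\ \delta\ }\prod_{i_0,i_1}C_0^k(U_{i_0i_1})\xrightarrow{\ \delta\ }\cdots$$
*is exact. The products run over all ordered tuples of indices.*

*Proof.* Since $W$ is paracompact, it has a locally finite cover by relatively closed sets $F_i\subset U_i$. For $w\in W$, the set $I(w)=\{i:w\in F_i\}$ is finite and nonempty. The set
$$O_w=\bigcap_{i\in I(w)}U_i\ \setminus\bigcup_{i\notin I(w)}F_i$$
is an open neighbourhood of $w$.

Choose $j(y)\in I(y)$ for each $y\in W$. For a small tuple $\sigma=(y_0,\dots,y_k)$, put $a(\sigma)=j(y_0)$ if $\sigma$ lies in $U_{j(y_0)}$. Otherwise let $a(\sigma)$ be any index such that $\sigma$ lies in $U_{a(\sigma)}$.

If $\sigma$ lies in $O_w$, then $j(y_0)\in I(w)$, and hence $O_w\subset U_{j(y_0)}$. Thus
$$\sigma\in O_w^{k+1}\ \Longrightarrow\ a(\sigma)\in I(w).\tag{2}$$

For a Čech $p$-cochain $c$, define
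$$(Tc)_{i_0\dots i_{p-1}}(\sigma)=c_{a(\sigma)\,i_0\dots i_{p-1}}(\sigma).$$
For $p=0$ this defines a function on all small tuples.

We check that $Tc$ is locally zero. Let $w\in U_{i_0\dots i_{p-1}}$, or $w\in W$ if $p=0$. For each $i\in I(w)$, the cochain $c_{i\,i_0\dots i_{p-1}}$ is defined and vanishes on a neighbourhood of $w$. Intersect these finitely many neighbourhoods with $O_w$. By (2), $(Tc)_{i_0\dots i_{p-1}}$ vanishes on the intersection.

Finally, for each fixed $\sigma$, the operator $T$ is the usual cone contraction with vertex $a(\sigma)$. Hence $\delta T+T\delta=\mathrm{id}$ on the augmented complex. ∎

For a gauge $f$ and $\mathbf x=(x_0,\dots,x_p)\in X^{p+1}$, put
$$U_f(\mathbf x)=\bigcap_{j=0}^pB(x_j,f(x_j)).$$
Let $Q^*=CB^*_{\mathcal B}/CX^*_{\mathcal B}$.

**Theorem 3.3.** *For every big family on a metric space, $Q^0=0$, and there is a first-quadrant spectral sequence*
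$$E_1^{p,q}=\varinjlim_f\prod_{\mathbf x\in X^{p+1}}\tilde H^q(U_f(\mathbf x))\ \Longrightarrow\ H^{p+q+1}(Q^*).$$
*The differential $d_1$ is the Čech coboundary. The composite of $\tilde H^q_{\mathcal B}\cong HB^{q+1}_{\mathcal B}\to H^{q+1}(Q^*)$ with the edge map to $E_1^{0,q}$ is*
$$e(u)=\big(u|_{B(x,f(x))}\big)_{x\in X},$$
*for any sufficiently small gauge $f$.*

*Proof.* Let $\mathcal U_f=(B(x,f(x)))_{x\in X}$. All these families have the same index set. Hence for $g\le f$, restriction gives strictly compatible maps from the complexes for $\mathcal U_f$ to those for $\mathcal U_g$.

Given $\phi\in CB^*_{\mathcal B}$, Lemma 3.1(b) provides a gauge $f$ with $W_f\cap\|\phi\|=\emptyset$. Restriction to small tuples therefore defines a chain map
$$CB^*_{\mathcal B}\longrightarrow\varinjlim_fD^*(\mathcal U_f).$$
This map is surjective: the extension by zero of an element of $D^*(\mathcal U_f)$ is locally zero on the large open set $W_f$.

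Its kernel is $CX^*_{\mathcal B}$. Indeed, if $\phi$ vanishes on every $B(x,f(x))$, then $S_r(\phi)\subset\{f<r\}\in\mathcal B$. Conversely, if $\phi\in CX^*_{\mathcal B}$, apply Lemma 3.1(c) with $Z_m=S_m(\phi)$. This gives a gauge $g$ such that $\phi$ vanishes on every $B(x,g(x))$. We conclude that
$$Q^*\cong\varinjlim_fD^*(\mathcal U_f).\tag{3}$$
In particular, $Q^0=0$.

Consider the first-quadrant double complex
$$K^{p,q}=\varinjlim_f\prod_{\mathbf x\in X^{p+1}}C_0^{q+1}(U_f(\mathbf x)).$$
Products and direct limits of abelian groups are exact. By Lemma 3.2 and (3), the row $K^{*,q}$ is a resolution of $Q^{q+1}$. The augmentation therefore identifies $H^{j+1}(Q^*)$ with $H^j(\operatorname{Tot}K)$.

Now take cohomology in the $q$-direction first. By (1) and $C_0^0=0$, this gives the stated $E_1$-page. The augmentation sends a cocycle $\phi$ to $(\phi|_{B(x,f(x))})_x\in K^{0,q}$, which gives the formula for $e$. ∎

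## 4. The comparison theorem

Say that $X$ satisfies $\mathrm{UA}_q(\mathcal B)$ if the definition of $\mathrm{UA}_q$ holds with "$K$ bounded" replaced by "$K\in\mathcal B$". Thus $\mathrm{UA}_q$ implies $\mathrm{UA}_q(\mathcal B)$ for every big family.

**Lemma 4.1.** *If $X$ satisfies $\mathrm{UA}_q(\mathcal B)$, then $E_1^{p,q}=0$ for all $p$.*

*Proof.* By Lemma 3.1(a), it suffices to take a $1$-Lipschitz gauge $f$ and find a gauge $g\le f$ for which all the maps
$$\tilde H^q(U_f(\mathbf x))\to\tilde H^q(U_g(\mathbf x))\tag{4}$$
are zero.

For each integer $m\ge1$, let $s_m\ge m$ and $K_m\in\mathcal B$ be given by the hypothesis with $r=m$. Apply Lemma 3.1(c) to the gauge $f/8$ and the sets $Z_m=K_m\cup\{f<2s_m\}$. We obtain a gauge $g\le f/8$ such that
$$\tilde H^q\big(B(x,f(x)/2)\big)\to\tilde H^q\big(B(x,g(x))\big)\quad\text{is zero for every }x.\tag{5}$$
Indeed, if $g(x)=0$, the target is zero. If $g(x)=m\ge1$, then $x\notin K_m$ and $f(x)/2\ge s_m$.

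Fix $\mathbf x$. We may assume $U_g(\mathbf x)\ne\emptyset$. Choose $i$ for which $t=f(x_i)$ is maximal. For every $j$,
$$d(x_i,x_j)<g(x_i)+g(x_j)\le t/4.$$
Since $f$ is $1$-Lipschitz, $f(x_j)>3t/4$. Hence $B(x_i,t/2)\subset B(x_j,f(x_j))$ for every $j$, and so
$$U_g(\mathbf x)\subset B(x_i,g(x_i))\subset B(x_i,f(x_i)/2)\subset U_f(\mathbf x).$$
Thus (4) factors through the zero map (5). ∎

Put $L^q=E_2^{0,q}=\ker(d_1\colon E_1^{0,q}\to E_1^{1,q})$. An element of $L^q$ is a family of classes on the balls $B(x,f(x))$ that agree on overlaps, considered up to decreasing $f$.

**Theorem 4.2.** *Let $n\ge-1$, and suppose that $X$ satisfies $\mathrm{UA}_q(\mathcal B)$ for $0\le q\le n$. (For $n=-1$ there is no hypothesis.) Then $c^q$ is bijective for $0\le q\le n$, and there is an exact sequence*
$$0\to HX^{n+2}_{\mathcal B}\xrightarrow{c^{n+1}}\tilde H^{n+1}_{\mathcal B}\xrightarrow{\ e\ }L^{n+1}\to HX^{n+3}_{\mathcal B}\xrightarrow{c^{n+2}}\tilde H^{n+2}_{\mathcal B}.\tag{6}$$
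*The image of $c^{n+1}$ is exactly the group of locally trivial classes.*

*Proof.* By Lemma 4.1, the rows $q\le n$ of the spectral sequence vanish. Hence $H^k(Q^*)=0$ for $k\le n+1$, and the edge map identifies $H^{n+2}(Q^*)$ with $L^{n+1}$. The long exact sequence of
$$0\to CX^*_{\mathcal B}\to CB^*_{\mathcal B}\to Q^*\to0,$$
together with Lemma 2.1, gives the bijections and (6).

Classes in the image of $c^{n+1}$ are locally trivial by Lemma 2.2. Conversely, let $u$ be locally trivial. Lemma 3.1(c), with $Z_m=Z_m(u)$, gives a gauge $g$ such that $u$ is defined and zero on every $B(x,g(x))$. Thus $e(u)=0$, and $u$ lies in the image by (6). ∎

## 5. Proofs of Theorem A and Corollary B

For $A$ and $Y$ as in Theorem A, define
$$\mathcal B_A=\{S:S\subset N_t(A)\text{ for some }t\},\qquad\mathcal B^Y=\{S:S\cap N_t(Y)\text{ is bounded for all }t\}.$$
Both are big families. For $\mathcal B^Y$, closure under $N_r$ follows from
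$$N_r(S)\cap N_t(Y)\subset N_r\big(S\cap N_{r+t}(Y)\big).$$

The comparison maps in Theorem A are the maps $c^q$ for these two families, under the identifications in the next lemma. Its assertions about coarse cochains are due to Banerjee and Okun [BO, §3]; we include proofs.

**Lemma 5.1.**

*(a) $CX^*_{\mathcal B_A}=CX^*(X-A)$, and $\tilde H^q_{\mathcal B_A}=\varinjlim_r\tilde H^q(X\setminus N_r(A))$.*

*(b) Restriction $CX^*_{\mathcal B^Y}\to CX^*(Y)$ is a chain homotopy equivalence, and $\tilde H^q_{\mathcal B^Y}=\varinjlim_h\tilde H^q(N_h(Y))$.*

*Proof.* (a) By definition, $\phi\in CX^*(X-A)$ means that $\phi|_C\in CX^*(C)$ for every subset $C$ that meets each $N_t(A)$ in a bounded set. This holds if every $S_r(\phi)$ lies in $\mathcal B_A$.

If some $S_r(\phi)\notin\mathcal B_A$, choose $x_i\in S_r(\phi)$ with $d(x_i,A)\to\infty$. Then the condition fails for $C=\bigcup_iB(x_i,r)$. The second assertion holds because the sets $X\setminus N_r(A)$ are cofinal among the large sets.

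(b) Restriction is well defined, since $S_r(\phi|_Y)\subset S_r(\phi)\cap Y$. Choose a function $\pi\colon X\to Y$ with $\pi|_Y=\mathrm{id}$ and $d(x,\pi x)<d(x,Y)+1$. Put $r'=2r+t+1$. For $x\in N_t(Y)$,
$$B(x,r)\cup\pi(B(x,r))\subset B(x,r').\tag{7}$$
For $\psi\in CX^*(Y)$, this gives
$$S_r(\pi^*\psi)\cap N_t(Y)\subset N_{r'}(S_{2r'}(\psi)),$$
which is bounded. So $\pi^*$ maps $CX^*(Y)$ into $CX^*_{\mathcal B^Y}$, and it is a right inverse to restriction.

The other composite is homotopic to the identity through the prism operator
$$(P\phi)(x_0,\dots,x_k)=\sum_{i=0}^k(-1)^i\phi(x_0,\dots,x_i,\pi x_i,\dots,\pi x_k).$$
This operator preserves $CX^*_{\mathcal B^Y}$, because (7) gives $S_r(P\phi)\cap N_t(Y)\subset S_{r'}(\phi)\cap N_t(Y)$.

It remains to show that the sets $N_h(Y)$ are cofinal among the large sets. Each is large, since $N_t(Y)\setminus N_h(Y)\subset N_t(\{h<t\})$. Given a large set $U$, put $Z=(X\setminus U)\cup\{b\}$ and $h(y)=d(y,Z)$. Then $\{h<t\}\subset N_t(Z\cap N_t(Y))$ is bounded, and $N_h(Y)\subset U$. ∎

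**Proof of Theorem A.** Assume (i). Theorem 4.2 and Lemma 5.1 give (ii), (iii) and the assertions for $q=n+1$. Taking $A=\{b\}$ gives the assertion about $HX^*(X)\to HB^*(X)$.

Conversely, suppose that $\mathrm{UA}_q$ fails for some $q$. We construct $A$ and $Y$ for which neither comparison map is surjective for this $q$.

There is $r>0$ such that, for every $s\ge r$, the restriction $\tilde H^q(B(x,s))\to\tilde H^q(B(x,r))$ is nonzero for an unbounded set of points $x$. We can therefore choose, inductively for $i\ge1$, balls $V_i=B(y_i,r+i)$ and classes $u_i\in H^q(V_i)$ such that:

- $V_i$ is disjoint from the bounded set $B(b,i)\cup V_1\cup\dots\cup V_{i-1}$;
- $u_i$ has nonzero image in $\tilde H^q(B(y_i,r))$.

Let $U=\bigcup_iV_i$. Since the $V_i$ are disjoint and open, there is a class in $H^q(U)$ that restricts to $u_i$ on each $V_i$. Let $u$ be its image in $\tilde H^q(U)$. Put
$$A=X\setminus U,\qquad Y=\{y_1,y_2,\dots\}.$$
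Then $b\in A$, $d(y_i,A)\ge r+i$, and $Y$ is unbounded. So $A$ and $Y$ are admissible in (ii) and (iii), and $Y$ belongs to neither $\mathcal B_A$ nor $\mathcal B^Y$.

The set $U$ is large for $\mathcal B_A$ by construction. It is large for $\mathcal B^Y$ because $N_t(Y)\setminus U$ is covered by the finitely many balls $B(y_i,t)$ with $r+i<t$.

Since $Z_r(u)\supset Y$, the class of $u$ is not locally trivial for either family. By Lemma 2.2 it lies in the image of neither comparison map. ∎

**Proof of Corollary B.** Balls in $E$ are convex, so $E$ satisfies every $\mathrm{UA}_q$. Apply Theorem A(iii) with $X=E$. The sets $N_h(Y)$ are open in $E$, so their Alexander–Spanier and singular cohomologies agree. ∎

## 6. Proof of Theorem C

In this section $\mathcal B$ is the family of bounded sets. For open $U\subset X$, local contractibility and the universal coefficient theorem give a natural isomorphism
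$$\tilde H^q(U;G)\cong\operatorname{Hom}_\Lambda(\tilde H_q(U;\Lambda),G).\tag{8}$$
For the stated coefficients, homomorphisms to $G$ separate the elements of every $\Lambda$-module.

**(a)⇒(b).** We show, one degree at a time, that $\tilde H_q(X;\Lambda)=0$ implies $\mathrm{UA}_q$. Choose $R$ such that every $x$ satisfies $d(x,\gamma b)<R$ for some isometry $\gamma$.

Given $r$, the ball $B(b,r+R)$ lies in a finite subcomplex. The reduced $q$-th homology of that subcomplex is finitely generated and dies in $X$. It therefore dies in some ball $B(b,t)$ containing the subcomplex. For $x$ and $\gamma$ as above,
$$B(x,r)\subset\gamma B(b,r+R)\subset\gamma B(b,t)\subset B(x,t+R).$$
By (8), $\mathrm{UA}_q$ holds with $s=t+R$.

**(b)⇒(c).** This is part of Theorem A.

**(c)⇒(a).** Suppose that (a) fails, and let $m\le n$ be least with $\tilde H_m(X;\Lambda)\ne0$. By the first step, $\mathrm{UA}_q$ holds for $q<m$. Apply (6) with $m-1$ in place of $n$. By (c), the map $c^m$ is surjective and $c^{m+1}$ is injective. Hence $L^m=0$. This has the following consequence.

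> $(*)$ Suppose classes $v_D\in\tilde H^m(D)$ are given for all bounded open sets $D$, compatibly with restriction. Then for each $r$, we have $v_{B(x,r)}=0$ for all $x$ outside a bounded set.

Indeed, for any gauge $f$, the family $(v_{B(x,f(x))})_x$ represents an element of $L^m$. It therefore becomes zero for some gauge $g\le f$. Then $v_{B(x,r)}=0$ outside the bounded set $\{g<r\}$.

By (8), there is a class $u\in\tilde H^m(X)$ that is nonzero on some cycle. Hence $u$ is nonzero on some ball $B(b,r_0)$. Applying $(*)$ to the restrictions of $u$ gives a function $\mu$ such that
$$u|_{B(x,r)}=0\quad\text{whenever }d(x,b)\ge\mu(r).$$

Choose isometries $\gamma_i$ such that the points $b_i=\gamma_ib$ tend to infinity and are pairwise at distance at least $\mu(r_0)$. Put $u_i=(\gamma_i^{-1})^*u$. Then $u_i$ vanishes on $B(x,r)$ whenever $d(x,b_i)\ge\mu(r)$.

In particular, only finitely many $u_i$ are nonzero on any bounded open set $D$. Thus $v_D=\sum_iu_i|_D$ defines a compatible family. But
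$$v_{B(b_i,r_0)}=u_i|_{B(b_i,r_0)}\ne0\quad\text{for every }i,$$
which contradicts $(*)$.

For the last assertion, $\widetilde M$ satisfies the hypotheses on $X$. It is simply connected, so by the Hurewicz and Whitehead theorems it is contractible exactly when its reduced integral homology vanishes. ∎

## 7. The earlier theorems, and examples

### Uniform contractibility at infinity

This hypothesis provides nondecreasing functions $\mu,\rho$ such that every set of diameter at most $t$, at distance at least $\mu(t)$ from $b$, contracts inside a set of diameter at most $\rho(t)$.

If $d(x,b)\ge\mu(2r)+r$, the inclusion $B(x,r)\subset B(x,r+\rho(2r)+1)$ is therefore null-homotopic. So $\mathrm{UA}_q$ holds for all $q$ and $G$, and Theorem A gives [B1, Theorem 1.3 and Corollary 1.4]. In the same way, Theorem 4.2 for $\mathcal B_A$ gives [B1, Corollary 5.3].

### Uniform and local singular acyclicity

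Let $G$ be a ring. Consider inclusions of nonempty sets $V_0\subset\dots\subset V_{q+1}$, each zero on reduced singular homology over $G$. Their composite is zero on reduced singular cohomology in degree $q$. To see this, build a null-homotopy $T$ on the augmented chains of $V_0$ in degrees at most $q$: for each $k$-simplex $\sigma$, fill the cycle $\sigma-T\partial\sigma$ of $V_k$ inside $V_{k+1}$.

Now assume the hypotheses of [B1, Theorem 3.1]. Applied to small neighbourhoods, this observation shows that outside a bounded set the sheaves of singular cochains resolve the constant sheaf. Singular and Alexander–Spanier cohomology therefore agree on open sets there [S, §§6.8–6.9]. Applied to large balls, the observation then gives every $\mathrm{UA}_q$. Thus Theorem A contains that result as well.

The Warsaw circle counterexample in [B1, Remark 3.7] fails $\mathrm{UA}_1$.

### Examples

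We assume $G\ne0$ and use the coarse invariance of $HX^*$ [R].

**Example 7.1 (the hypothesis is strictly weaker).** Let $X=\mathbb R^m\times Z$ with the maximum metric, where $m\ge1$ and $Z$ is compact of diameter less than $1$. Every ball of radius at least $1$ projects onto $Z$ by a homotopy equivalence. Hence $\mathrm{UA}_q$ holds exactly when $\tilde H^q(Z)=0$.

If $Z$ is the closed topologist's sine curve, Theorem A applies in all degrees and for every $G$. If $Z$ is the dyadic solenoid, its reduced cohomology is $G\otimes\mathbb Z[1/2]$, concentrated in degree $1$. Conditions (ii) and (iii) then hold in all degrees over $\mathbb Z/2$, and fail for $q=1$ over $\mathbb Z$.

In both cases every unit ball meets more than one path component of $X$. So $X$ satisfies neither hypothesis of [B1].

**Example 7.2 (the range is sharp).** Let $X$ be the $(n+1)$-skeleton of the unit cubulation of $\mathbb R^{n+3}$, with the restricted sup metric. Every ball of radius $r$ lies in the $(n+1)$-skeleton of a lattice box, inside the concentric ball of radius $r+2$. That skeleton is $n$-connected, so $\mathrm{UA}_q$ holds for $q\le n$.

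Since $X$ is coarsely equivalent to $\mathbb R^{n+3}$, we have $HX^{n+2}(X)=0$ and $HX^{n+3}(X)=G$. On the other hand, $HB^{n+3}(X)=0$ for dimension reasons.

Also $HB^{n+2}(X)\ne0$. To see this, take a cellular $(n+1)$-cochain whose support is an infinite set of widely separated cells. It is a cocycle, and it is nonzero on the boundaries of arbitrarily distant $(n+2)$-cubes.

Thus surjectivity can fail in degree $n+2$, and injectivity can fail in degree $n+3$.

**Example 7.3 (a computation where the two theories differ).** Balls in a length space are path connected, so $\mathrm{UA}_0$ always holds. Hence, for every unbounded length space, $HX^2(X)$ is the group of locally trivial classes in $\varinjlim_rH^1(X\setminus B(b,r))$.

For instance, attach a circle of length $\ell_i\ge1$ to $[0,\infty)$ at each positive integer $i$, and use the path metric. Then $HB^2(X)=\prod_iG\big/\bigoplus_iG$. A class restricts to zero on a ball exactly when it vanishes on every circle contained in that ball. Therefore
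$$HX^2(X)\cong\frac{\{(a_i)\in\prod_iG:\ \{i:a_i\ne0,\ \ell_i\le r\}\text{ is finite for every }r\}}{\bigoplus_iG}.$$
The comparison map is surjective in degree $2$ exactly when $\ell_i\to\infty$, which is the situation of the example in [B1].

**Example 7.4 (one isomorphism does not suffice without symmetry).** In the closed first quadrant of $\mathbb C$, take the quarter circles $|z|=j$ for integers $j\ge1$. Join consecutive arcs by unit segments, alternating between the two axes. Give the resulting curve $X$ the Euclidean metric.

The space $X$ is proper and homeomorphic to a ray, so $HB^*(X)=0$. It is coarsely equivalent to the quadrant, whose coarse cohomology vanishes by Theorem A. So $HX^*(X)\to HB^*(X)$ is an isomorphism.

Nevertheless, $\mathrm{UA}_0$ fails. Let $x_j$ be the midpoint of the $j$-th arc. For fixed $s\ge2$ and large $j$, the ball $B(x_j,s)$ misses the axes. The function $|z|$ is then locally constant on this ball and nonconstant on $B(x_j,2)$.

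Thus the quantifiers over $A$ and $Y$ in Theorem A, and the symmetry hypothesis in Theorem C, cannot be omitted.

## References

[B1] A. Banerjee, *On the computation of coarse cohomology*, arXiv:2401.02231.

[B2] A. Banerjee, *Coarse cohomology of configuration space and coarse embedding*, Algebr. Geom. Topol. 25 (2025), 4391–4426.

[BO] A. Banerjee and B. Okun, *Coarse cohomology of the complement*, Groups Geom. Dyn. (2025), doi:10.4171/GGD/903; arXiv:2308.13965.

[BE] U. Bunke and A. Engel, *Homotopy Theory with Bornological Coarse Spaces*, Lecture Notes in Math. 2269, Springer, 2020.

[KK] M. Kapovich and B. Kleiner, *Coarse Alexander duality and duality groups*, J. Differential Geom. 69 (2005), 279–352.

[M] A. Margolis, *Coarse homological invariants of metric spaces*, arXiv:2411.04745.

[R] J. Roe, *Coarse cohomology and index theory on complete Riemannian manifolds*, Mem. Amer. Math. Soc. 104 (1993), no. 497.

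[S] E. H. Spanier, *Algebraic Topology*, McGraw–Hill, 1966.
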